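\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[left=1in,top=1.1in,right=1in,bottom=1.1in,nohead]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\CR{\hbox{\tt cr}}
\newcommand\RCR{\hbox{\tt rcr}}
\newcommand\eps{\varepsilon}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{One edge added to a planar graph makes\\
the rectilinear crossing number inapproximable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{rectilinear crossing number} of a graph is the least number of crossings in a
drawing with straight edges. Its approximation was known to be hard only within constant
factors. We prove that, for every $\eps>0$, it is NP-hard to approximate within a factor
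$n^{1-\eps}$ on graphs with $n$ vertices. This holds even for \emph{near-planar} graphs,
which become planar when one edge is deleted. For these graphs the bound is essentially
optimal: we give a $\Delta/2$-approximation, where $\Delta$ is the maximum degree.
The reduction builds on the anchored drawings of Cabello and Mohar. Two planar graphs are
anchored on opposite sides of an uncrossable ring, one more edge forces parts of them to
change sides, and the straightness of the edges restricts which parts can do so together.
\end{abstract}

\section{Introduction}

A \DEF{rectilinear drawing} of a simple graph $G$ places the vertices at distinct points
of the plane and draws each edge as a segment with no vertex in its interior.
A \DEF{crossing} is a pair of edges whose interiors meet.
The \DEF{rectilinear crossing number} $\RCR(G)$ is the least number of crossings in such a
drawing. If edges may be curved, we obtain the ordinary \DEF{crossing number}
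$\CR(G)\le\RCR(G)$. Both numbers vanish exactly for planar graphs.
We call $G$ \DEF{near-planar} if $G-e$ is planar for some edge $e$.
Throughout, $n$ is the number of vertices and $\Delta$ is the maximum degree.

How well can $\RCR(G)$ be approximated in polynomial time? The known hardness results
exclude only constant factors, which leaves room for a polylogarithmic approximation on
all graphs. We show that no such algorithm exists unless P${}={}$NP. For every $\eps>0$
it is NP-hard to distinguish near-planar graphs with
\[
  \RCR(G)\le n^{\eps}\qquad\mbox{from those with}\qquad \RCR(G)\ge n^{1-\eps}.
\]
A near-planar graph can always be drawn with fewer than $3n$ crossings: take a
crossing-free rectilinear drawing of $G-e$ in general position and add $e$. Thus this
trivial algorithm has the best possible exponent. We also determine the dependence on the
degree for near-planar graphs. The factor $\Delta/2$ can be achieved, and the factor
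$\Delta^{1-\eps}$ cannot.

Our starting point is the proof by Cabello and Mohar~\cite{CM13} that the crossing number
of near-planar graphs is NP-hard. They attach two planar graphs to a cycle that is too
heavy to be crossed. The union is planar, with one graph on each side of the cycle, but
one additional edge forces both graphs into the same disk. In their reduction,
satisfiability affects only a lower-order term in the number of crossings. We replace the
cycle by a ring of small pieces that can be turned over separately. The additional edge
then forces some of the pieces to turn, and satisfiability decides whether this is
possible with straight edges that avoid the ring.

\paragraph*{Related work.}
Bienstock~\cite{B} showed that computing $\RCR(G)$ exactly is as hard as stretchability
of pseudoline arrangements. For near-planar graphs, exact computation is
NP-hard~\cite{CM13}. Cabello~\cite{C} proved that $\CR(G)$ is NP-hard to approximate
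within some constant $c_0>1$. He also noted that inapproximability of
{\sc Linear Arrangement} carries over to $\CR(G)$, and a recent preprint of
Bonnet~\cite{Bo} excludes every constant factor for that problem. These bounds pass to
$\RCR(G)$ by subdividing the edges many times. We know of no stronger lower bound, and of
no hardness of approximation within a constant factor for near-planar graphs. Our proof
uses none of these results, nor the PCP theorem.

On the positive side, Fox, Pach and Suk~\cite{FPS} approximate $\RCR(G)$ with additive
error $o(n^4)$. For $\CR(G)$, Chuzhoy and Tan~\cite{CT} achieve the factor
$n^{o(1)}\Delta^{O(1)}$, and they point out that all known approximation factors depend
polynomially on $\Delta$. For the rectilinear crossing number, our result shows that such
a dependence is necessary. The ordinary crossing number of near-planar graphs can be
approximated within $\lfloor\Delta/2\rfloor$~\cite{CM11}, improving on~\cite{HS}.
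Inserting one straight edge into a planar graph with a fixed embedding is studied
in~\cite{EHLKP,RR}; Radermacher and Rutter~\cite{RR} give a $(\Delta-2)$-approximation
for that problem.

Apart from~\cite{CM13}, the work closest to ours is by Bienstock and Dean~\cite{BD}.
They used uncrossable edges to force a drawing that cannot be straightened, and so
obtained graphs with $\CR(G)=4$ and arbitrarily large $\RCR(G)$. The obstruction that we
use, a quadrilateral with two reflex corners at crossings, is the W-configuration in
Thomassen's work on straightening drawings~\cite{T}. Encoding truth values by pieces that
flip around an axis is familiar from the logic engine~\cite{EW}. Planar formulas with a
closed curve through all variables and clauses were studied by Pilz~\cite{P}.

\paragraph*{Heavy vs.\ light edges.}
We describe graphs whose edges are declared \DEF{heavy} or \DEF{light}. For such a graph
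$G$ and an integer $W\ge1$, let $G^W$ be obtained by replacing every heavy edge with $W$
internally disjoint paths of length $2$. A \DEF{clean drawing} of $G$ is a rectilinear
drawing of $G^1$ in which every crossing consists of two light edges. In other words,
light edges are straight, while heavy edges may bend once and are never crossed.

\begin{lemma}
\label{le:heavy}
Let $G$ have $\ell$ light edges. If $G$ has a clean drawing, then $\RCR(G^W)\le\ell^2$.
Otherwise $\RCR(G^W)\ge W/2$.
\end{lemma}
\begin{proof}
Perturb a clean drawing into general position. Replace the bend of each heavy edge by $W$
nearby points on the bisector of its angle. The resulting paths are nested and uncrossed,
so only pairs of light edges cross.

Conversely, a rectilinear drawing of $G^W$ with fewer than $W/2$ crossings has fewer than
$W$ crossed edges. For each heavy edge, one of its $W$ paths is therefore uncrossed.
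These paths and the light edges form a clean drawing.
\end{proof}

\paragraph*{Anchored graphs and necklaces.}
Following~\cite{CM13}, an \DEF{anchored graph} has a cyclically ordered set of
distinguished vertices, its \DEF{anchors}. It is \DEF{anchored planar} if it embeds in a
disk with the anchors on the boundary in this order.

Our anchors lie on a \DEF{necklace}, all of whose edges are heavy. The necklace has
\DEF{joints} $c_0,\dots,c_N$, \DEF{red tips} $r_1,\dots,r_N$ and \DEF{blue tips}
$b_1,\dots,b_N$. Its $i$th \DEF{bead} consists of the cycle $c_{i-1}r_ic_ib_i$ and the
edge $r_ib_i$. The only other edge is the \DEF{closing edge} $c_Nc_0$.

Let $R$ be an anchored planar graph with anchors $c_0,r_1,c_1,\dots,r_N,c_N$, and let $B$
be one with anchors $c_0,b_1,c_1,\dots,b_N,c_N$. If they share only the joints, then the
union of the necklace, the ``red'' graph $R$ and the ``blue'' graph $B$ is planar: draw
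$R$ on one side of the necklace and $B$ on the other.

\section{Hardness of approximation}

Section~\ref{sec:networks} introduces a planar constraint problem and shows that it is
NP-hard. Section~\ref{sec:anchored} expresses it by two anchored planar graphs.
Section~\ref{sec:near} adds the extra edge and proves the main theorem, and
Section~\ref{sec:extensions} gives further consequences.

\subsection{Planar gate networks}
\label{sec:networks}

A \DEF{network} is a simple plane bipartite graph whose two classes are called
\DEF{nodes} and \DEF{gates}. No node is isolated. Each gate has four neighbors, labeled
$t,p,t',q$ in clockwise order. An \DEF{assignment} $\alpha$ gives each node a value in
$\{0,1\}$, subject to $\alpha(t)=\alpha(t')$ at every gate. A gate \DEF{fails} if
\[
  \alpha(p)=\alpha(q)\ne\alpha(t).
\]
Under a constant assignment no gate fails; this will correspond to the planar drawing.
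The problem becomes hard when two given nodes must get different values.

We will use the following routing fact twice.

\begin{lemma}
\label{le:curve}
Let $H$ be a loopless plane multigraph and let $S\subseteq V(H)$. Suppose that the cyclic
order of the edges at each $v\in S$ is split into two intervals, one of which may be
empty. In polynomial time we can find a plane drawing of $H$ with the same cyclic orders
and a simple closed curve $\gamma$ such that:
\begin{itemize}
\item the vertices on $\gamma$ are exactly those of $S$;
\item at each $v\in S$, the two intervals leave to opposite sides of $\gamma$;
\item all other points of $\gamma\cap H$ are transversal crossings, and there are
  polynomially many.
\end{itemize}
\end{lemma}
\begin{proof}
Subdivide the edges, take a crossing-free rectilinear drawing on a polynomial
grid~\cite{FPP}, and shear it so that the vertices have distinct abscissas. Run a
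polygonal line from left to right through $S$, with one generic bend between consecutive
vertices, and close it outside the drawing. It has $O(|S|+1)$ segments, each crossing
each edge at most twice.

In a small disk around $v\in S$ the curve consists of two radii. Rotate their inner
halves into the two prescribed gaps between edges. Replace their outer halves by spirals
that interpolate the angles linearly. With the cyclic order of the two angles preserved,
the spirals are disjoint, and they can be chosen to make fewer than two turns each.
\end{proof}

We reduce from {\sc Planar Monotone 3-SAT}, which de Berg and Khosravi~\cite{dBK} proved
NP-complete. An instance is a formula with at most three literals per clause, together
with a plane drawing of its variable--clause incidence graph. In this drawing the
variables lie on a line, the edges of positive occurrences lie above it, and the edges of
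negative occurrences lie below it. We need only that the positive edges at each variable
are consecutive.

\begin{lemma}
\label{le:network}
From an instance $I$ of {\sc Planar Monotone 3-SAT} we can construct in polynomial time a
network $M$ and two nodes $x,y$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] If $I$ is satisfiable, then some assignment with
  $\alpha(x)\ne\alpha(y)$ has no failing gate.
\item[\textup{(b)}] If some assignment with $\alpha(x)\ne\alpha(y)$ has at most two
  failing gates, then $I$ is satisfiable.
\end{itemize}
\end{lemma}
\begin{proof}
Discard unused variables. Repeat literals, using parallel edges, so that every clause has
exactly three edges. Let $H$ consist of three disjoint copies of the incidence graph.
Lemma~\ref{le:curve} gives a closed curve $\gamma$ through all vertices of $H$ that
separates the positive from the negative edges at each variable, and one edge from the
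other two at each clause.

Let $D_0$ and $D_1$ be the two sides of $\gamma$, viewed as disks on the sphere. The
curve cuts the edges of $H$ into \DEF{arcs}, and the arcs cut the two disks into
\DEF{regions}. Each arc lies between two different regions of one disk. The network is
built as follows.
\begin{itemize}
\item[(i)] Put a node at each variable, at each crossing of $\gamma$ with an edge, and
  inside each region.
\item[(ii)] Turn each clause into a gate, and put a new node on each of its three edges,
  close to the gate. The two nodes on the same side of $\gamma$ are its neighbors $p$ and
  $q$, and the third is $t$. Attach a new node $t'$ of degree one between $p$ and $q$.
  From now on the three arcs are considered to end at $p$, $q$ and $t$.
\item[(iii)] Put a gate in the middle of each arc. Its neighbors $p,q$ are the nodes at
  the ends of the arc, and $t,t'$ are the nodes of the two adjacent regions.
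\end{itemize}
This is a plane graph. Both disks contain arcs, so no node is isolated. Let $x$ be the
node of a region of $D_0$, and let $y$ be the node of a region of $D_1$.

Consider an assignment with $\alpha(x)\ne\alpha(y)$. Complementing all values does not
change which gates fail, so assume $\alpha(x)=0$. The regions of each disk are connected
across the arcs. Hence every region of $D_\sigma$ has value $\sigma$. Call an end of an
arc in $D_\sigma$ \DEF{active} if its node has value $1-\sigma$. Then:
\begin{itemize}
\item[(1)] The gate of an arc fails exactly when both ends are active.
\item[(2)] At a crossing of $\gamma$ with an edge, exactly one of the two arc ends is
  active.
\item[(3)] At a variable, one value of the node activates exactly the positive edges, and
  the other activates exactly the negative edges. We read the value as the truth value
  for which the active edges are those of the false literals.
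\item[(4)] The gate of a clause fails exactly when none or all of its three arc ends are
  active.
\end{itemize}
Direct every edge of $H$ from its variable to its clause.

To prove (b), take a copy of the incidence graph in which no gate fails, and consider the
edge of a false literal. Its first arc has an active tail by (3). By (1) and (2), every
arc of this edge has an active tail and an inactive head. Thus the edge is inactive at
the clause. By (4), every clause has a true literal.

To prove (a), give the regions of $D_\sigma$ the value $\sigma$, set the variable nodes
according to a satisfying truth assignment, and select one edge of a true literal at each
clause. Set the remaining nodes along the edges so that all heads of arcs are active on
the selected edges and inactive on the others. At each clause, give $t'$ the value
of~$t$. On a selected edge all tails are inactive, by (2) and (3). Hence every arc has an
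inactive end, and every clause has exactly one active end. No gate fails.
\end{proof}

\subsection{Rectilinear drawings of anchored graphs}
\label{sec:anchored}

Fix a network $M$. We construct a planar graph $G=G(M)$ whose clean drawings describe the
assignments of $M$.

\paragraph{Overview.}
We thread a necklace through all gates of $M$. It cuts the network into a red and a blue
anchored planar graph. A bead can be drawn in two ways, according to the side of the
necklace on which its red tip appears, and this is its value. Light paths between tips
copy values, because they may cross each other but not the necklace. Each gate becomes
five beads with four light edges spanning them; see Figure~\ref{fig:gate}. When the gate
fails, two of these edges cross on one side of the necklace and two on the other, and the
four edges enclose the beads in a quadrilateral with two reflex corners. This is
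impossible unless the drawing is turned inside out at that gate, which can happen for at
most two gates.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.58]
\foreach \s in {0,13}{
 \foreach \i in {1,...,5}{
  \draw[very thick] (\s+2*\i-2,0)--(\s+2*\i-1,.6)--(\s+2*\i,0)--(\s+2*\i-1,-.6)--cycle;
  \draw[very thick] (\s+2*\i-1,.6)--(\s+2*\i-1,-.6);}
 \node[left] at (\s,0) {$u$}; \node[right] at (\s+10,0) {$w$};}
\draw[red] (3,.6) .. controls (5,3) and (10,3) .. (10,0);
\draw[red] (5,.6) .. controls (6.5,2.1) and (9.5,2.1) .. (10,0);
\draw[red,dashed] (5,.6) .. controls (6.5,1.4) and (8,1.4) .. (9,.6);
\draw[red,dashed] (1,.6)--(1,2.2) node[above,black] {$t$};
\draw[red,dashed] (3,.6)--(3,2.2) node[above,black] {$p$};
\draw[blue] (7,-.6) .. controls (5,-3) and (0,-3) .. (0,0);
\draw[blue] (5,-.6) .. controls (3.5,-2.1) and (.5,-2.1) .. (0,0);
\draw[blue,dashed] (5,-.6) .. controls (3.5,-1.4) and (2,-1.4) .. (1,-.6);
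\draw[blue,dashed] (9,-.6)--(9,-2.2) node[below,black] {$t'$};
\draw[blue,dashed] (7,-.6)--(7,-2.2) node[below,black] {$q$};
\draw[red] (18,.6) .. controls (19,2.4) and (22.5,2.4) .. (23,0);
\draw[blue] (20,.6) .. controls (18.5,3) and (13,3) .. (13,0);
\draw[red] (16,-.6) .. controls (17.5,-3) and (23,-3) .. (23,0);
\draw[blue] (18,-.6) .. controls (17,-2.4) and (13.5,-2.4) .. (13,0);
\end{tikzpicture}
\caption{Left: a gate in the planar embedding of $G$, with the red tips on top. Thick
edges are heavy, thin solid edges are chords, and dashed curves are links. Right: the
four chords after the second and fourth beads are turned over.}
\label{fig:gate}
\end{figure}

\paragraph{Formal proof.}
A \DEF{link} is a path of two light edges with a new middle vertex.
By Lemma~\ref{le:curve} there is a closed curve $\gamma$ through all gates and no nodes
of $M$ that separates, at each gate, the edges to $t,p$ from the edges to $t',q$. Orient
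$\gamma$, and call its left side red and its right side blue. Relabeling $(t,p,t',q)$ as
$(t',q,t,p)$ does not change the meaning of a gate, so we may assume that the edges to
$t,p$ always leave on the red side. Then $\gamma$ enters each gate between $q$ and $t$,
and leaves it between $p$ and $t'$. The graph $G$ is constructed as follows.
\begin{itemize}
\item[(i)] Take a necklace along $\gamma$, with one bead for each crossing of $\gamma$
  with an edge of $M$, and five consecutive beads for each gate. When discussing one
  gate, we number its beads $1,\dots,5$, and write $u$ for the joint before them and $w$
  for the joint after them.
\item[(ii)] Keep the nodes of $M$ as vertices. The curve cuts the edges of $M$ into
  pieces; replace each piece by a link. At a crossing with $\gamma$, the piece on the red
  side ends at the red tip of the bead, and the piece on the blue side ends at the blue
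  tip. At a gate, the edges from $t,p,q,t'$ end at $r_1,r_2,b_4,b_5$, respectively.
\item[(iii)] At each gate, add a link from $b_1$ to $b_3$ and a link from $r_3$ to $r_5$.
\item[(iv)] At each gate, add the four light edges $wr_2$, $wr_3$, $ub_3$ and $ub_4$.
  We call them \DEF{chords}.
\end{itemize}
On the red side of a gate, the chords $r_2w$, $r_3w$ and the link from $r_3$ to $r_5$ are
nested, and they leave $r_1$ and $r_2$ exposed. The blue side is symmetric. Hence the
light edges form a red and a blue anchored planar graph, and $G$ is planar.

Each bead \DEF{belongs} to a node of $M$. A bead at a crossing belongs to the node
incident with the crossed edge. The five beads of a gate belong to $t,p,t,q,t'$, in this
order. We begin with the passage from assignments to drawings, which also makes room for
one more link.

\begin{lemma}
\label{le:easy}
Let $\alpha$ be an assignment with no failing gate, and let beads $i$ and $j$ belong to
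nodes with different values. Then $G$, together with a link from $r_i$ to $b_j$, has a
clean drawing.
\end{lemma}
\begin{proof}
Give each tip the value of the node to which its bead belongs, and give each node the
color of its side of $\gamma$. Call a tip or node \emph{upper} if it is red with value
$0$ or blue with value $1$, and \emph{lower} otherwise. Each bead has one upper and one
lower tip. The ends of a link of $G$ agree in color and in value, while the ends of the
additional link differ in both. So the ends of every link are both upper or both lower,
and we call its middle vertex upper or lower accordingly.

We first choose a continuous piecewise linear function $f$ on $[0,2N]$, along whose graph
the necklace will run. The joint $c_k$ gets abscissa $2k$, and the tips of bead $k$ get
abscissa $2k-1$. Outside the gates, let $f=0$. At a gate, shift the coordinates so that
$u$ and $w$ have abscissas $0$ and $10$. Beads $2,3,4$ then have abscissas $3,5,7$. Let
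$f(0)=f(10)=0$, and let $f$ be linear between consecutive points of $\{0,3,5,7,10\}$.

If the tips are placed on the graph of $f$, the chords lie strictly above this graph,
apart from their ends, under the following conditions:
\begin{align*}
 wr_3&:\quad f(7)<\tfrac35 f(5), &
 wr_2&:\quad f(5)<\tfrac57 f(3)\ \mbox{ and }\ f(7)<\tfrac37 f(3),\\
 ub_3&:\quad f(3)<\tfrac35 f(5), &
 ub_4&:\quad f(5)<\tfrac57 f(7)\ \mbox{ and }\ f(3)<\tfrac37 f(7).
\end{align*}
A chord lies strictly below the graph if its inequalities are reversed. Suppose that
$\alpha(t)=0$. The gate does not fail, so one of three cases holds, and we choose $f$ as
follows.
\[
\begin{array}{cc|rrr|cccc}
\alpha(p)&\alpha(q)&f(3)&f(5)&f(7)&wr_2&wr_3&ub_3&ub_4\\ \hline
0&0& 1& 0&-1&\mbox{above}&\mbox{above}&\mbox{below}&\mbox{below}\\
1&0& 2& 2& 1&\mbox{below}&\mbox{above}&\mbox{below}&\mbox{below}\\
0&1&-1&-2&-2&\mbox{above}&\mbox{above}&\mbox{below}&\mbox{above}
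\end{array}
\]
If $\alpha(t)=1$, we use the row of the complemented values and negate $f$. In all cases,
a chord lies above the graph if its tip is upper, and below it if its tip is lower.

Now put the joints on the graph of $f$, the upper tips at vertical distance $\eta>0$
above it, and the lower tips at vertical distance $\eta$ below it. Draw the beads with
straight edges. They lie between the graphs of two functions $f^-\le f^+$, which pass
through the lower and the upper tips, respectively, and are linear between consecutive
integers. For small $\eta$, a chord with an upper tip is strictly above $f^+$ at every
integer between its ends. Hence it is strictly above $f^+$ everywhere between its ends.
Likewise, a chord with a lower tip stays below $f^-$.

Place the nodes and the middle vertices of the links at distinct abscissas in $(0,2N)$,
at height $h$ if they are upper and $-h$ if they are lower. For large $h$, their edges to
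the tips are steeper than every piece of $f^+$ and $f^-$. Thus the links meet the beads
only at their ends. Draw the closing edge with its bend at $(N,-h')$, where $h'$ is so
large that it passes below everything else. Each heavy edge now meets the rest of the
drawing only at its ends. Subdivide the edges of the beads at their midpoints and perturb
all vertices into general position. The result is a clean drawing.
\end{proof}

For the opposite direction, fix a clean drawing of $G$. The necklace is drawn without
crossings. When speaking of its faces, we add a point at infinity and work on the sphere.

\begin{lemma}
\label{le:faces}
The necklace has the faces $c_{i-1}r_ib_i$ and $c_ir_ib_i$, for $1\le i\le N$, and two
more faces $F_0$ and $F_1$. Each of $F_0,F_1$ is bounded by a cycle that passes, in
order, through all joints and one tip of each bead. The two tips of a bead lie on
different ones.
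\end{lemma}
\begin{proof}
Bead $i$ and a path from $c_i$ to $c_{i-1}$ through the rest of the necklace form a
subdivision of $K_4$. Its faces are bounded by its four triangles. The rest of the
necklace, without $c_{i-1}$ and $c_i$, is connected and contains the interior of this
path. It therefore avoids the faces $c_{i-1}r_ib_i$ and $c_ir_ib_i$, which are thus faces
of the whole necklace. Together they form a disk bounded by $c_{i-1}r_ic_ib_i$. Shrinking
each of these disks to an arc between its joints turns the necklace into a simple closed
curve. Its two sides give $F_0$ and $F_1$.
\end{proof}

Define the \DEF{value} of bead $i$ to be $\sigma$ if $r_i$ lies on the boundary
of~$F_\sigma$.

\begin{lemma}
\label{le:values}
Suppose that a path of light edges joins tips of two different beads and has no inner
vertex on the necklace. Then the two beads have the same value if and only if the two
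tips have the same color. Consequently, the beads that belong to one node have a common
value, and these values form an assignment of $M$.
\end{lemma}
\begin{proof}
The interior of the path lies in one face of the necklace. This face has tips of two
beads on its boundary, so it is $F_0$ or $F_1$. The first claim follows.

Consecutive beads along an edge of $M$ are joined by a link between tips of the same
color. The first beads on two edges at a node are joined through that node, again at tips
of the same color. Finally, the links of step (iii) give beads $1,3,5$ of each gate the
same value. Hence every node has a well-defined value, and $t$ and $t'$ agree at every
gate.
\end{proof}

The next lemma is the only place in this direction where straightness is used.

\begin{lemma}
\label{le:hard}
Under the assignment of Lemma~\ref{le:values}, at most two gates fail.
\end{lemma}
\begin{proof}
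Consider a failing gate. Let $\{F,F'\}=\{F_0,F_1\}$, where $r_3$ is on $F$ and $b_3$ is
on $F'$. The values of beads $2$ and $4$ differ from that of bead $3$, so $b_4$ is on $F$
and $r_2$ is on $F'$. Neither $u$ nor $w$ lies on beads $2,3,4$. Hence the chords $wr_3$
and $ub_4$ run through $F$, and the chords $wr_2$ and $ub_3$ run through $F'$.

The vertices $u,r_3,b_4,w$ appear in this order on the boundary of $F$, so $ub_4$ and
$wr_3$ cross at a point $z\in F$. The vertices $u,r_2,b_3,w$ appear in this order on the
boundary of $F'$, so $ub_3$ and $wr_2$ cross at a point $z'\in F'$. Two edges have at
most one common point, and $F\cap F'=\emptyset$. Therefore $Q=uzwz'$ is a simple
quadrilateral that meets the necklace only at $u$ and $w$.

Removing $u$ and $w$ splits the necklace into two connected parts. Let $A$ be the part
formed by the five beads, and let $A'$ be the other part. The curve $Q$ crosses the
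boundary cycle of $F$ at $u$ and $w$ and meets it nowhere else. Thus the two arcs of that
cycle lie on different sides of $Q$, and so do $A$ and $A'$.

Suppose that $A$ lies on the bounded side of $Q$. The side $uz$, prolonged beyond $z$,
reaches $b_4\in A$ without meeting $Q$ again. So it enters the bounded side, and the
interior angle of $Q$ at $z$ exceeds $\pi$. In the same way, the side $uz'$ continues to
$b_3\in A$, and the interior angle at $z'$ exceeds $\pi$. This is impossible, because the
four interior angles add up to $2\pi$.

Hence $A'$ lies on the bounded side of $Q$. Let $a$ be a leftmost point of the necklace,
chosen once for all gates. The chords join points of the necklace, so no point of $Q$ is
to the left of $a$. Thus $a$ is not in the open region bounded by $Q$, and
$a\in A\cup\{u,w\}$. A point of the necklace lies on at most two beads, so this holds for
at most two gates.
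\end{proof}

\subsection{Rectilinear crossing number of near-planar graphs}
\label{sec:near}

It remains to force $x$ and $y$ to take different values. As in~\cite{CM13}, we do this
by connecting the red graph to the blue graph.

\begin{theorem}
\label{thm:main}
For every fixed $0<\eps<1/2$, it is NP-hard to distinguish simple near-planar graphs on
$n$ vertices with rectilinear crossing number at most $n^\eps$ from those with
rectilinear crossing number at least $n^{1-\eps}$. In particular, for every $\eps>0$, it
is NP-hard to approximate the rectilinear crossing number within a factor $n^{1-\eps}$.
\end{theorem}
\begin{proof}
Given an instance $I$ of {\sc Planar Monotone 3-SAT}, construct $M,x,y$ by
Lemma~\ref{le:network}, and let $G=G(M)$. Choose a bead $i$ that belongs to $x$ and a
bead $j$ that belongs to $y$. Let $K$ be obtained from $G$ by adding a link from $r_i$ to
$b_j$. Deleting one edge of this link leaves $G$ with a pendant edge, which is planar.
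Hence the simple graph $K^W$ is near-planar for every $W$.

We claim that $K$ has a clean drawing if and only if $I$ is satisfiable. If $I$ is
satisfiable, Lemmas~\ref{le:network}(a) and~\ref{le:easy} give such a drawing.
Conversely, a clean drawing of $K$ contains one of $G$. By Lemmas~\ref{le:values}
and~\ref{le:hard}, it defines an assignment with at most two failing gates. The new link
lies in $F_0$ or $F_1$ and joins a red tip to a blue tip, so $x$ and $y$ have different
values. By Lemma~\ref{le:network}(b), $I$ is satisfiable.

Let $s=|V(K)|+|E(K)|$, which is polynomial in the size of $I$. The number $n$ of vertices
of $K^W$ satisfies $W\le n\le sW$. Lemma~\ref{le:heavy} gives
\begin{equation}\label{eq:gap}
 \RCR(K^W)\le s^2\ \mbox{ if $I$ is satisfiable},\qquad
 \RCR(K^W)\ge \frac W2\ge\frac n{2s}\ \mbox{ otherwise}.
\end{equation}
Take $W=s^{\lceil 2/\eps\rceil}$. Then $K^W$ can be built in polynomial time and
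$n^\eps\ge s^2\ge2s$, which proves the first statement. The second follows from the
first, applied with a parameter smaller than $\eps/2$.
\end{proof}

\subsection{Extensions}
\label{sec:extensions}

Since $\Delta<n$, Theorem~\ref{thm:main} also limits the dependence on the degree.

\begin{corollary}
\label{co:degree}
For every $\eps>0$, it is NP-hard to approximate the rectilinear crossing number of
near-planar graphs within a factor $\Delta^{1-\eps}n^{o(1)}$.
\end{corollary}

A larger choice of $W$ narrows the remaining gap to a polylogarithmic factor, under a
consequence of the Exponential Time Hypothesis.

\begin{corollary}
Assume that {\sc 3-SAT} with $\nu$ variables cannot be solved in time $2^{O(\sqrt\nu)}$.
Then, for some constant $c$, no polynomial-time algorithm distinguishes near-planar
graphs with $\RCR\le\log^c n$ from those with $\RCR\ge n/\log^c n$.
\end{corollary}
\begin{proof}
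Reduce a formula with $\nu$ variables, and thus $O(\nu^3)$ distinct clauses, to
{\sc Planar Monotone 3-SAT}. Construct $K^W$ with $W=2^{\lceil\sqrt\nu\,\rceil}$. Then
$s=\nu^{O(1)}$ and $\log_2 n\ge\sqrt\nu$, so $s^2\le\log^c n$ for a suitable constant
$c$. Time polynomial in $n$ is $2^{O(\sqrt\nu)}$. The claim follows from~\eqref{eq:gap}.
\end{proof}

A drawing is \DEF{pseudolinear} if its edges extend to \DEF{pseudolines}: simple curves,
going to infinity in both directions, any two of which meet exactly once and cross there.
The corresponding \DEF{pseudolinear crossing number} lies between $\CR$ and $\RCR$.
Hern\'andez-V\'elez, Lea\~nos and Salazar~\cite{HLS} showed that it is NP-hard to
compute.

\begin{corollary}
Theorem~\ref{thm:main} also holds for the pseudolinear crossing number.
\end{corollary}
\begin{proof}
The upper bound in~\eqref{eq:gap} carries over. The proof of the lower bound applies to
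pseudolinear drawings unchanged, except for the last two paragraphs in the proof of
Lemma~\ref{le:hard}.

Suppose that $A$ lies on the bounded side of $Q$. The pseudoline of $ub_4$ enters that
side at $z$, so it must meet $Q$ again. It has already met the pseudoline of $zw$ at $z$
and that of $uz'$ at $u$. Hence it runs inside $Q$ from $z$ to an interior point of
$wz'$. Likewise, the pseudoline of $ub_3$ runs inside $Q$ from $z'$ to an interior point
of $wz$. The ends of these two arcs alternate on $Q$, so the arcs meet. But the two
pseudolines already meet at $u$, a contradiction.

Finally, a homeomorphism of the plane turns all pseudolines into graphs of functions of
the abscissa~\cite{Go}. After that, the argument with the leftmost point applies.
\end{proof}

The gap is caused by straightness alone. The network of Lemma~\ref{le:network} always has
an assignment with $\alpha(x)\ne\alpha(y)$, if gates are allowed to fail. Drawing the
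chords like links in the proof of Lemma~\ref{le:easy} then gives $\CR(K^W)\le4s^2$ for
every instance $I$. So our reduction gives no such lower bound for the ordinary crossing
number.

\section{A matching approximation algorithm}

We now show that the exponent in Corollary~\ref{co:degree} is optimal. We rely on two
known results.

The \DEF{facial distance} between vertices $x$ and $y$ of a plane graph is the least $d$
for which there are vertices $x=v_0,v_1,\dots,v_{d+1}=y$ such that any two consecutive
ones lie on a common face. For a planar graph $G$, let $d_G(x,y)$ be its minimum over all
embeddings. Cabello and Mohar~\cite{CM11} proved that $d_G(x,y)$ can be computed in
polynomial time, and that $d_G(x,y)\le\CR(G+xy)$.

Next, let $G$ be a simple plane graph, and let $L$ be a simple curve going to infinity in
both directions that has at most one point in common with each closed edge. Then there
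are a crossing-free rectilinear drawing of $G$ and a straight line that meets the same
vertices and edges as $L$, in the same order. This is proved by Mchedlidze, Radermacher
and Rutter~\cite{MRR}, extending a theorem of Da Lozzo et al.~\cite{DDFMR}.

\begin{theorem}
Let $G$ be a simple planar graph such that $G+xy$ is not planar and has maximum degree
$\Delta$. Then
\[
  d_G(x,y)\ \le\ \CR(G+xy)\ \le\ \RCR(G+xy)\ \le\ \frac\Delta2\, d_G(x,y).
\]
Hence the rectilinear crossing number of near-planar graphs can be approximated within a
factor $\Delta/2$ in polynomial time.
\end{theorem}
\begin{proof}
Only the last inequality needs a proof, and we may assume that $G$ is connected. Take an
embedding of $G$ on the sphere and a sequence $v_0,\dots,v_{d+1}$ that attain
$d=d_G(x,y)\ge1$. By minimality, the $v_i$ are distinct and no two nonconsecutive ones
share a face. In particular, no two nonconsecutive ones are adjacent. Add each missing
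edge $v_iv_{i+1}$ inside a common face of its ends; these faces are distinct. We obtain a
simple plane graph $G^+$ in which $P=v_0v_1\dots v_{d+1}$ is an induced path.

Draw two curves from $x$ to $y$ that follow $P$ closely, one on each side. Their union
$L$ is a simple closed curve through $x$ and $y$. It crosses exactly the edges outside
$P$ that have an end in $\{v_1,\dots,v_d\}$, and there are at most $d\Delta$ of these.
Since $P$ is induced, $L$ has at most one point in common with each closed edge of $G^+$.

One of the two curves crosses at most $d\Delta/2$ edges. On the other curve, choose a
point that is not on $G^+$ and send it to infinity. By~\cite{MRR}, we can straighten
$G^+$ and $L$ simultaneously. The first curve becomes the segment $xy$. Deleting the
added edges leaves a rectilinear drawing of $G+xy$ with at most $d\Delta/2$ crossings.

For the algorithm, return $0$ if the input is planar. Otherwise find a suitable edge $xy$
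by planarity testing, and return $\frac\Delta2\,d_G(x,y)$.
\end{proof}

Theorem~\ref{thm:main} applies in particular to arbitrary graphs, while this upper bound
is specific to near-planar ones. We do not know whether the factor $n^{1+o(1)}$ can be
achieved for all graphs.

\end{document}
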